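\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{pg}[thm]{\!\!}
\def\AA{\mathbb A}\def\CC{\mathbb C}\def\FF{\mathbb F}\def\NN{\mathbb N}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cG{\mathcal G}\def\cH{\mathcal H}
\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cR{\mathcal R}\def\cV{\mathcal V}
\def\fg{\mathfrak g}\def\fm{\mathfrak m}\def\fn{\mathfrak n}\def\fX{\mathfrak X}
\def\bN{\mathbf N}\def\bV{\mathbf V}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\SL}{SL}
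\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Spec}{Spec}

\title{Graphs of Hecke operators in higher rank: nucleus, cusps and eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a curve over $\FF_q$. Lorscheid showed that the graph of the unramified Hecke operator for $\PGL_2$ at a place of $X$ consists of a finite nucleus and finitely many cusps. We prove such a decomposition for every split semisimple group, every level and every Hecke operator. The cusps are orthants of dimension at most the rank, and they account for all vertices outside the nucleus. In good characteristic and level $N$, they begin at the threshold $\max\{0,2g_X-2+\deg N\}$, which is optimal.

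We deduce that the generic dimension of a Hecke eigenspace at an unramified place is the number of cusps of maximal dimension. For $\PGL_n$ without ramification, we determine the dimension for every eigenvalue: it is the rank of the Chow group of an explicit variety built from the zeros of Rankin--Selberg $L$-functions.

An appendix evaluates this formula for the projective line and for $\PGL_3$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent
A Hecke operator over a global function field $F$ acts on functions on a countable set of double cosets, so it can be recorded as a graph with weighted edges. Lorscheid \cite{Lor} studied the graph $\cG_x$ of the unramified Hecke operator for $\PGL_2$ at a place $x$ of degree $d$, in analogy with Serre's quotients of trees \cite{Ser}. Let $g_X$ be the genus and $h_X$ the class number of $F$, and put $m=\max\{0,2g_X-2\}$. The structure theorem of \cite[Section 8]{Lor} says that $\cG_x$ is the union of a finite nucleus and $h_Xd$ periodic rays, the cusps, which contain all vertices whose degree of instability exceeds $m$. It also counts the components and bounds the distance from a vertex to the cusps.

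In higher rank, or with ramification, parts of this picture are known. Alvarenga \cite{Alv} treats the graphs for $\GL_n$. Bravo and Loisel \cite{BL} find cuspidal sectors in arithmetic quotients of buildings. For $\PGL_n$, Arenas-Carmona, Bravo and Saavedra \cite{ABS} show that the rest of the quotient is a bounded neighbourhood of a complex of smaller dimension. Kashyap and Zveryk \cite{KZ1,KZ2} prove for split reductive groups that forgetting a level structure is a covering of graphs deep in the Harder--Narasimhan cone. For $\PGL_2$, they obtain bounds for the dimensions of eigenspaces, which are exact for all but finitely many eigenvalues. Eigenspaces over the projective line are computed for $\GL_2$ in \cite{AB} and for $\PGL_3$ in \cite{AP}.

Our first result, Theorem \ref{structure}, describes the whole graph, including the infinite regions along the walls of the cone. It applies to every split semisimple group $G$, every level and every Hecke operator. There is a finite nucleus $\cN$ such that the vertex set is
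$$ \coprod_{v\in\cN}\cC(v)\qquad\text{with}\qquad \cC(v)\simeq\NN^{I(v)}, $$
where $I(v)$ is a set of simple roots, and the weighted edges are periodic in each of these directions from an explicit point on. In good characteristic and level $N$, the cusps begin at $\max\{0,2g_X-2+\deg N\}$, whatever the group. This threshold cannot be lowered, and it can fail in bad characteristic, where we give a larger one.

Our second result, Theorem \ref{generic}, says that the joint eigenspaces of the basic Hecke operators at a place $x$ prime to $N$ have dimension at least the number of cusps of maximal dimension, with equality off a hypersurface. This holds over any field of coefficients. For $\PGL_2$ and every level prime to $x$, we find the exact dimension for all complex eigenvalues.

Our third result, Theorem \ref{exact}, removes the word ``generic'' for $\PGL_n$ without ramification. To each Satake parameter $\sigma$ we attach an affine variety $Y_\sigma$, defined by quadratic relations on a quiver whose arrows are zeros of Rankin--Selberg $L$-functions. The eigenspace $\cA(\sigma)$ satisfies
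$$ \dim\cA(\sigma)\ =\ \dim\ \CH_*(Y_\sigma)\otimes\CC. $$
For $n=2$, the dimension jumps only at cusp forms. For $n=3$, it also jumps at the zeros of the zeta function of $F$. We do not obtain a formula for all eigenvalues for other groups, or for $n\geq3$ with ramification.

The proofs rely on earlier ideas. Reduction theory is due to Harder \cite{Har} and Behrend \cite{Beh}. The passage from unstable bundles to a Levi subgroup is used by Drinfeld and Gaitsgory \cite{DG}, who have the threshold $2g_X-2$ in characteristic zero. We reach it in good characteristic by combining the method of Ramanan and Ramanathan \cite{RR} with the rationality of instability flags of nilpotent elements (cf.\ \cite{McN}). Finite generation over a local Hecke algebra is known for coefficients of characteristic zero, see Xue \cite{Xue}. Theorem \ref{exact} starts from the shuffle description of the Hall algebra by Kapranov, Schiffmann and Vasserot \cite{KSV}. The link between Eisenstein series and commuting varieties goes back to Schiffmann and Vasserot \cite{SV}; see also Kazhdan and Okounkov \cite{KO}. Proposition \ref{chow} is a local relative of the generation theorems in \cite{Neg,NSS}, and its proof uses dimensional reduction as in \cite{Dav}.

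The paper is organized as follows. Section \ref{s_def} fixes notation. Section \ref{s_red} develops reduction theory with the sharp threshold, and section \ref{s_cusps} proves the structure theorem. Section \ref{s_fin} applies it to eigenspaces. Section \ref{s_aut} states the formula for $\PGL_n$ and reduces it to the study of certain polynomial ideals, which section \ref{s_geo} identifies with equivariant Chow groups. Appendix \ref{s_ex} contains examples.

\section{Definitions}\label{s_def}

\noindent
This section introduces the graphs and the height function by which we measure their vertices.

\begin{pg}
Let $X$ be a smooth projective geometrically connected curve over $\FF_q$, of characteristic $p$, with function field $F$, genus $g_X$, class number $h_X$ and canonical bundle $\Omega_X$. For a place $y$, let $F_y$, $\cO_y$ and $\varpi_y$ be the completion, its integers and a uniformizer. Let $\AA$ be the adele ring and $\cO=\prod\cO_y$. We fix a place $x$ of degree $d$ and put $q_x=q^d$.

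Let $G$ be a split semisimple group of rank $r\geq1$ over $\FF_q$, with Borel subgroup $B=TU$, Weyl group $W$, simple roots $\Delta$ and cocharacter lattice $\Lambda$. We fix a $W$-invariant inner product on $\Lambda_\QQ$. Let $\omega_\alpha$ be the fundamental weights and $\rho$ their sum. Let $\xi_\alpha$ be the least positive multiple of the fundamental coweight of $\alpha$ that lies in $\Lambda$, and put
$$ a_\alpha=\xi_\alpha(\varpi_x^{-1})\in G(F_x),\qquad d_\alpha=d\pair\alpha{\xi_\alpha},\qquad e=\Bigl[\Lambda:\sum_\alpha\ZZ\xi_\alpha\Bigr]. $$
If $G$ is adjoint, then $d_\alpha=d$ and $e=1$.

A standard parabolic subgroup is written $P=M_PU_P$, where $M_P$ has simple roots $\Delta_P$ and Weyl group $W_P$. Let $P_\alpha$ be the one with simple roots $\Delta-\{\alpha\}$. A vector in $\Lambda_\QQ$ is \emph{$P$-dominant} if it is non-negative on $\Delta_P$. We write $\mu\leq_P\nu$ if $\nu-\mu$ is a non-negative combination of the coroots $\gamma^\vee$ with $\gamma\in\Delta_P$. The letter $P$ is omitted if $P=G$.
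\end{pg}

\begin{pg}
We write $G_\AA$ for $G(\AA)$, and so on. Put $K=G_\cO$ and $K_y=G_{\cO_y}$. Fix an effective divisor $N$ and a group $K'$ between the principal congruence subgroup $K(N)$ and $K$. A \emph{Hecke operator} is a compactly supported bi-$K'$-invariant function $\Phi$ on $G_\AA$. Its \emph{graph} has the vertex set
$$ V\ =\ G_F\backslash G_\AA/K', $$
and the weight of the edge from $v=[g]$ to $w$ is the coefficient of $w$ in the formal sum
$$ \Phi\cdot v\ =\ \sum_{h\in G_\AA/K'}\Phi(h)\,[gh]. $$
The operator acts on functions on $V$ by $\Phi(f)(v)=f(\Phi\cdot v)$, where $f$ is extended linearly.

If $x$ is prime to $N$, let $\Phi_\alpha$ be the characteristic function of $K'a_\alpha K'$. These operators commute, since they come from the spherical Hecke algebra at $x$. We denote the union of their graphs by $\cG_x$. For $\PGL_2$ and $N=0$, this is the graph of \cite{Lor}.
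\end{pg}

\begin{pg}\label{height}
Define $H:G_\AA\to\Lambda$ by $\pair\theta{H(utk)}=\log_q|\theta(t)|$ for $u\in U_\AA$, $t\in T_\AA$, $k\in K$ and all characters $\theta$ of $T$. It is left $B_F$-invariant. For $h\in G_\AA$, let $\mu_y$ be the dominant cocharacter with $h_y\in K_y\mu_y(\varpi_y^{-1})K_y$, and put
$$ \mu(h)=\sum_y\deg y\cdot\mu_y,\qquad \ell(h)=\sum_y\deg y\cdot\max_{\beta\text{ root}}\pair\beta{\mu_y}=\log_q\prod_y\|\Ad h_y\|_y. $$
Let $\ell(\Phi)$ be the maximum of $\ell$ on the support of $\Phi$. We use two standard facts.
\begin{enumerate}
\item[(H1)] $H(wg)\leq_PwH(g)$ for $w\in W_P$, represented in $G_{\FF_q}$.
\item[(H2)] If $h\in G_{F_y}$, then $H(h)$ lies in the convex hull of $W\mu(h)$, and $H(h)=\mu(h)$ only if $h\in\mu_y(\varpi_y^{-1})K_y$ (\cite[4.4.4]{BT}). Consequently $H(gh)\leq H(g)+\mu(h)$ for all $g,h\in G_\AA$. The same holds in each $M_P$.
\end{enumerate}
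\end{pg}

\section{Reduction theory}\label{s_red}

\noindent
We recall the Harder--Narasimhan type $\delta$ in adelic terms, and then determine how large it must be for the unipotent part of a vertex to disappear.

\begin{pg}
Let $\delta\in\Lambda_\QQ$ be $P$-dominant, and define $Q\subset P$ by $\Delta_Q=\{\gamma\in\Delta_P\mid\pair\gamma\delta=0\}$. We call $g\in G_\AA$ \emph{$P$-reduced of type $\delta$} if
$$ H(\eta g)\ \leq_Q\ \delta\qquad\text{for all }\eta\in Q_F. $$
This says that the $M_Q$-bundle defined by $g$ is semistable of slope $\delta$. By the existence of the canonical reduction of an $M_P$-bundle \cite{Beh}, every coset $P_Fg$ contains a $P$-reduced element. The next lemma is a form of the comparison theorem of \cite{Sch}.
\end{pg}

\begin{lemma}\label{compare}
Let $g$ be $P$-reduced of type $\delta$, with $Q$ as above.
\begin{enumerate}
\item With respect to $\leq_P$, the vector $\delta$ is the least $P$-dominant upper bound of $H(P_Fg)$.
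\item If $\alpha\in\Delta_P-\Delta_Q$, $\eta\in P_F$ and $\pair{\omega_\alpha}{H(\eta g)}\geq\pair{\omega_\alpha}\delta$, then $\eta\in P_\alpha$.
\item The $P$-reduced elements of $P_Fg$ are those of $Q_Fg$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\eta\in P_F$ as $bw\eta'$ with $b\in B_F$, $\eta'\in Q_F$ and $w\in W_P$ such that $w\Delta_Q$ consists of positive roots. By (H1),
$$ H(\eta g)\ \leq_P\ wH(\eta'g)\ \leq_P\ w\delta\ \leq_P\ \delta. $$
Averaging over $W_Q$ preserves $\leq_P$, sends $H(g)$ to $\delta$, and does not increase $P$-dominant vectors. This proves (1). If $\eta\notin P_\alpha$, then $\omega_\alpha-w^{-1}\omega_\alpha$ is a sum of simple roots in which $\alpha$ occurs. So $\pair{\omega_\alpha}{w\delta}<\pair{\omega_\alpha}\delta$, which proves (2). If $\eta g$ is $P$-reduced, then its type is $\delta$ by (1), and (2) applies to every $\alpha\in\Delta_P-\Delta_Q$. This proves (3).
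\end{proof}

\begin{pg}\label{harder}
Let $\delta^P(g)$ be the type of the $P$-reduced elements of $P_Fg$. By (1), it is a function on $M_{P,F}U_{P,\AA}\backslash G_\AA/K$. We write $\delta^P_\alpha=\pair\alpha{\delta^P}$, and $\delta$ and $\delta_\alpha$ if $P=G$. For $\PGL_2$, the number $\delta_\alpha$ is the invariant $\delta$ of \cite{Lor}.

By Harder \cite{Har}, every coset $Q_Fg$ contains an element $g'$ with
\begin{equation}\label{eq_harder}
\pair\gamma{H(g')}\ \geq\ -2g_X\qquad\text{for all }\gamma\in\Delta_Q.
\end{equation}
Indeed, maximize $\pair\rho{H(g')}$ and apply the rank one case \cite[II.2.2]{Ser} to each $\gamma$. As $H$ is proper on $B_F\backslash G_\AA$, it follows from \eqref{eq_harder} and Lemma \ref{compare}~(1) that only finitely many vertices have $\delta$ in a given bounded set.
\end{pg}

\begin{lemma}\label{lipschitz}
For $g,h\in G_\AA$ we have $\delta(gh)\leq\delta(g)+\mu(h)$, and
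$$ \delta^P_\alpha(gh)\ \geq\ \delta^P_\alpha(g)-\ell(h)\qquad\text{for all }\alpha\in\Delta-\Delta_P. $$
\end{lemma}

\begin{proof}
Write $g=ulk$ and $kh=u'l'k'$ according to $G_\AA=U_{P,\AA}M_{P,\AA}K$, so that $\delta^P(gh)=\delta^P(ll')$. Let $\nu$ be the $P$-dominant vector $\mu(l')$, formed in the group $M_P$. By (H2) and Lemma \ref{compare}~(1), we have $\delta^P(gh)\leq_P\delta^P(g)+\nu$. For $P=G$, this is the first claim.

Since $\pair\alpha{\gamma^\vee}\leq0$ for $\gamma\in\Delta_P$, we also get $\delta^P_\alpha(gh)\geq\delta^P_\alpha(g)+\pair\alpha\nu\geq\delta^P_\alpha(g)-\ell(l')$. Finally, $\Ad l'$ is the block diagonal part of the block triangular matrix $\Ad(u'l')$. So $\ell(l')\leq\ell(u'l')=\ell(h)$.
\end{proof}

\begin{df}
Recall that $p$ is \emph{bad} for $G$ if $p=2$ and $G$ has a factor not of type $A$, or $p=3$ and $G$ has an exceptional factor, or $p=5$ and $G$ has a factor $E_8$. Otherwise $p$ is \emph{good}. Let $b_G$ be the largest height of a root. We define
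$$ m_0=\max\{0,\,2g_X-2+\deg N\},\qquad m=\begin{cases}m_0&\text{if $p$ is good,}\\ m_0+2g_X(b_G-1)&\text{if $p$ is bad.}\end{cases} $$
\end{df}

\begin{prop}\label{splitting}
If $\delta^P_\alpha(g)>m$ for all $\alpha\in\Delta-\Delta_P$, then $U_{P,\AA}\,g\subset U_{P,F}\,g\,K(N)$.
\end{prop}

\begin{proof}
The claim depends only on $P_FgK$, so we may assume that $g\in B_\AA$ is $P$-reduced, with type $\delta$ and parabolic subgroup $Q$. Then $\delta$ is dominant and $\pair\beta\delta>m$ for every root $\beta$ of $U_P$. Put $L=M_Q$, let $A$ be the maximal central torus of $L$, and let $l$ be the $L$-component of $g$.

Group the roots of $U_P$ into classes $S$ according to their restriction to $A$. By the commutator relations, $U_P$ has a central series of $Q$-stable subgroups whose quotients are the vector groups $\fg_S=\bigoplus_{\beta\in S}\fg_\beta$. On these, $Q$ acts through the adjoint action of $L$. Let $\cV_S$ be the vector bundle given by the lattice $\Ad(l)\fg_{S,\cO}$. Its isomorphism class depends only on $Q_FgK$. By induction along the series and the adelic description of $H^1$, it suffices to prove
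$$ H^1(X,\cV_S(-N))\ =\ 0\qquad\text{for all }S. $$

\emph{Bad characteristic.} Move $g$ within $Q_FgK$ so that it satisfies \eqref{eq_harder}. For simple roots $\alpha\notin\Delta_Q$, the relation $H(g)\leq_Q\delta$ gives $\pair\alpha{H(g)}\geq\pair\alpha\delta$. Hence $\pair\beta{H(g)}>m-2g_X(b_G-1)=m_0$ for all $\beta\in S$. The bundle $\cV_S(-N)$ is filtered by line bundles of degrees $\pair\beta{H(g)}-\deg N>2g_X-2$, so its $H^1$ vanishes.

\emph{Good characteristic.} The bundle $\cV_S$ involves only one simple factor of the adjoint group, so we may assume that $G$ is simple and adjoint. Let $\fg$ be its Lie algebra, replaced by $\mathfrak{gl}_n$ if $G=\PGL_n$. Then $\fg$ has a non-degenerate invariant form and finitely many nilpotent orbits, and the orbit maps are separable (\cite[I.5]{SS}). Suppose that $H^1(X,\cV_S(-N))\neq0$. Serre duality gives a non-zero $\phi\in\fg_{-S,F}$ and an idele $a$ with
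\begin{equation}\label{eq_section}
a\cdot\Ad(l^{-1})\phi\ \in\ \fg_\cO,\qquad |a|=q^{-(2g_X-2+\deg N)}.
\end{equation}

The element $\phi$ is nilpotent. Let $P(\phi)$ be its instability parabolic in the sense of Kempf \cite{Kem}. It depends only on the line through $\phi$, it is compatible with conjugation, and each of its maximal tori contains an optimal cocharacter for $\phi$. We claim that it is defined over $F$. By finiteness, the orbit of $\phi$ contains a point $\phi_0$ over $\overline\FF_q$. By separability, $\phi$ is conjugate to $\phi_0$ over the separable closure of $F$. So $P(\phi)$ is defined over the separable closure, and it descends to $F$ by uniqueness.

Since $A$ preserves the line through $\phi$, it lies in $P(\phi)$, and hence in an $F$-split maximal torus of $P(\phi)$. This torus lies in the centralizer $L$ of $A$. Replace $(l,\phi)$ by $(\eta lk,\Ad(\eta)\phi)$ for suitable $\eta\in L_F$ and $k\in L_\cO$. We may then assume that an optimal cocharacter $\tau$ lies in $\Lambda$ and is $Q$-dominant, and that $l\in(L\cap B)_\AA\subset P(\phi)_\AA$. Both \eqref{eq_section} and $H(l)\leq_Q\delta$ still hold.

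Let $j>0$ be the lowest $\tau$-weight of $\phi$. By \cite[Prop.\ 1.12]{RR}, the component of $\phi$ of weight $j$ is semistable for the part of the centralizer of $\tau$ that is orthogonal to $\tau$. In other words, there is a homogeneous polynomial $f$ of some degree $k>0$ on the sum of the weight spaces of weight $\geq j$ such that $f(\phi)\neq0$ and $f\circ\Ad(h)=\theta(h)f$ for $h\in P(\phi)$, where the character $\theta$ is a positive multiple of $(\tau,\,\cdot\,)$. We may take $f$ with coefficients in $\FF_q$.

By \eqref{eq_section}, the idele $a^k\theta(l)^{-1}f(\phi)$ is integral, so its norm is at most $1$. Moreover $\pair\theta{\gamma^\vee}\geq0$ for $\gamma\in\Delta_Q$, and $\theta=-k\beta$ on $A$ for $\beta\in S$. Since $\delta$ is a rational cocharacter of $A$, the product formula gives
$$ -k(2g_X-2+\deg N)\ \leq\ \pair\theta{H(l)}\ \leq\ \pair\theta\delta\ =\ -k\pair\beta\delta. $$
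This contradicts $\pair\beta\delta>m$.
\end{proof}

\section{Nucleus and cusps}\label{s_cusps}

\noindent
We now identify the unstable parts of the graph with parts of graphs that have a translation symmetry. This leads to the structure theorem.

\begin{prop}\label{levi}
Put $V^P=M_{P,F}U_{P,\AA}\backslash G_\AA/K'$. Sending a vertex to the class of a reduced representative defines a bijection
$$ \{v\in V\mid\delta_\alpha(v)>m\text{ for }\alpha\notin\Delta_P\}\ \longrightarrow\ \{v\in V^P\mid\delta^P_\alpha(v)>m\text{ for }\alpha\notin\Delta_P\} $$
that carries $\delta$ to $\delta^P$. If $\delta_\alpha(v)>m+\ell(\Phi)$ for all $\alpha\notin\Delta_P$, then all terms of $\Phi\cdot v$ lie in its domain, and it carries $\Phi\cdot v$ to the same sum formed in $V^P$.
\end{prop}

\begin{proof}
For a type $\delta$ that is positive on $\Delta-\Delta_P$, being reduced and being $P$-reduced are the same condition, with the same $Q\subset P$. By Lemma \ref{compare}~(3), the left hand side is therefore in bijection with the part of $P_F\backslash G_\AA/K'$ on which $\delta^P_\alpha>m$ for $\alpha\notin\Delta_P$. By Proposition \ref{splitting}, so is the right hand side. Both bijections are induced by the identity of $G_\AA$, so the last claim follows from Lemma \ref{lipschitz}.
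\end{proof}

\begin{pg}\label{translations}
Let $P=P_\alpha$. The element $a_\alpha$ is central in $M_{P,\AA}$. So left multiplication by $a_\alpha$ is a permutation of $V^P$ that commutes with all Hecke operators. We have $H(\eta a_\alpha g)=H(\eta g)+d\xi_\alpha$ for $\eta\in P_F$. By Proposition \ref{levi}, we obtain a bijection
$$ t_\alpha:\ \{v\in V\mid\delta_\alpha(v)>m\}\ \longrightarrow\ \{v\in V\mid\delta_\alpha(v)>m+d_\alpha\}, $$
given by $t_\alpha[g]=[a_\alpha g]$ for reduced $g$. It raises $\delta_\alpha$ by $d_\alpha$ and fixes the other $\delta_\beta$. As $a_\alpha g$ is again reduced, $t_\alpha$ and $t_\beta$ commute wherever both are defined.
\end{pg}

\begin{df}
The \emph{nucleus} is
$$ \cN\ =\ \{v\in V\mid\delta_\alpha(v)\leq m+d_\alpha\text{ for all }\alpha\in\Delta\}. $$
For $v\in\cN$, put $I(v)=\{\alpha\in\Delta\mid\delta_\alpha(v)>m\}$. Let $\cC(v)$ be the set of vertices $\prod_{\alpha\in I(v)}t_\alpha^{k_\alpha}\,v$ with $k_\alpha\in\NN=\{0,1,\dotsc\}$. If $I(v)$ is not empty, we call $\cC(v)$ a \emph{cusp of dimension $\#I(v)$}.
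\end{df}

\begin{thm}\label{structure}
Let $G$ be split semisimple of rank $r$, let $K(N)\subset K'\subset K$, and let $x$ be any place.
\begin{enumerate}
\item The nucleus is finite, $V=\coprod_{v\in\cN}\cC(v)$, and each map $\NN^{I(v)}\to\cC(v)$ is a bijection.
\item For every Hecke operator $\Phi$ and every vertex $v$ with $\delta_\alpha(v)>m+\ell(\Phi)$,
$$ \Phi\cdot(t_\alpha v)\ =\ t_\alpha(\Phi\cdot v). $$
Thus all weighted edges are translates of those that start in the finite set of vertices with $\delta_\alpha\leq m+\ell(\Phi)+d_\alpha$ for all $\alpha$.
\item The number of cusps of dimension $r$ is
$$ c\ =\ e\,(h_Xd)^r\cdot\#\bigl(T_{\FF_q}U_\cO\backslash K/K'\bigr). $$
\item If $x$ is prime to $N$, then every vertex of $\cG_x$ is joined to a cusp of dimension $r$ by a path of length at most $\sum_\alpha(2g_X+m+d_\alpha)/d_\alpha$.
\item If $G$ is adjoint and $N=0$, then the components of $\cG_x$ correspond to the elements of $(\Lambda/\ZZ\Delta^\vee)\otimes(\Pic X/\langle x\rangle)$.
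\end{enumerate}
\end{thm}

\begin{proof}
The nucleus is finite by paragraph \ref{harder}. Given a vertex $w$, apply $t_\alpha^{-1}$ as long as $\delta_\alpha>m+d_\alpha$, for each $\alpha$. By paragraph \ref{translations}, this writes $w$ as $\prod t_\alpha^{k_\alpha}v$ with $v\in\cN$. The exponents are determined by $\delta(w)$, and then $v$ is determined because the $t_\alpha$ are injective. This proves (1). Part (2) is Proposition \ref{levi} for $P=P_\alpha$.

By Proposition \ref{levi} for $P=B$, the cusps of dimension $r$ correspond to the orbits on $V^B$ of the group generated by the $a_\alpha$. This group acts freely on $T_F\backslash T_\AA/T_\cO=\Lambda\otimes\Pic X$, with $e(h_Xd)^r$ orbits. Each fibre of $V^B\to T_F\backslash T_\AA/T_\cO$ is $(T_FU_\AA\cap K)\backslash K/K'$, and $T_FU_\AA\cap K=T_{\FF_q}U_\cO$. This proves (3).

For (4), represent a vertex by an element $g=utk$ with $k_x=1$ that satisfies \eqref{eq_harder} for $Q=G$. Then $ga_\alpha=uta_\alpha k$ is a neighbour with $H(ga_\alpha)=H(g)+d\xi_\alpha$. After $\lfloor(2g_X+m)/d_\alpha\rfloor+1$ such steps for each $\alpha$, we reach an element $g'$ with $\pair\alpha{H(g')}>m$ for all $\alpha$. It is reduced of type $H(g')$, so it lies in a cusp of dimension $r$.

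In case (5), the $\xi_\alpha$ generate $\Lambda$, so the set of components is $G_F\backslash G_\AA/KG_{F_x}$. Let $G'$ be the image in $G_\AA$ of the adelic points of the simply connected cover. Strong approximation \cite{Pra} gives $G'g\subset G_FgKG_{F_x}$ for all $g$. Since $G_\AA/G'=(\Lambda/\ZZ\Delta^\vee)\otimes\AA^\times$, the claim follows.
\end{proof}

For $\PGL_2$ and $N=0$, these are the nucleus, the cusps, the distance bound and the count of components of \cite{Lor}. The following shows that the threshold $m_0$ cannot be lowered, and that it does not suffice in general in bad characteristic.

\begin{prop}\label{sharp}
In each of the following cases there are reduced elements $g$ and $g'$ of the same type $\delta$ such that $[g]\neq[g']$, but $[a_\alpha^kg]=[a_\alpha^kg']$ for large $k$.
\begin{enumerate}
\item $G$ is adjoint, $K'=K(N)$, $m_0>0$, $\alpha$ is any simple root, and $\pair\alpha\delta=m_0$.
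\item $G=\Sp_4$, $q=2$, $N=0$, $g_X\geq2$, $\alpha$ is the long simple root, and $\pair\alpha\delta=3g_X-3>m_0$.
\end{enumerate}
\end{prop}

\begin{proof}
We take $g=l$ and $g'=ul$, where $l\in M_{Q,\AA}$ is reduced with parabolic subgroup $Q\subset P_\alpha$, and $u\in U_{P_\alpha,\AA}$. Their high translates agree by Proposition \ref{splitting}. If $ul=\eta lk$ with $\eta\in G_F$ and $k\in K(N)$, then $\eta\in Q_F$ by Lemma \ref{compare}. Comparing Levi components gives $u\in U_{Q,F}\,l\,(U_{Q,\AA}\cap K(N))\,l^{-1}$. We choose $u$ outside this set.

In case (1), take $Q=B$ and $l\in T_\AA$ such that the line bundle of each simple root is $\Omega_X(N)$. Let $u$ be an element of the root group of $\alpha$ that represents a non-zero class in $H^1(X,\Omega_X)$.

In case (2), let $\cE=\mathrm{Fr}_*\Omega_X$, which has rank $2$ and degree $3g_X-3$. By adjunction, its line subbundles have degree at most $g_X-1$, so it is stable. Let $Q$ be the Siegel parabolic, and let $l$ represent $\cE\oplus\cE^\vee$. The bundle attached to $U_Q$ consists of the symmetric tensors in $\cE\otimes\cE$. In characteristic $2$, it maps onto $\mathrm{Fr}^*\cE$, and hence onto $\Omega_X$. So its $H^1$ contains a non-zero class $u$.
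\end{proof}

\section{Finite-dimensionality results}\label{s_fin}

\noindent
In this section $x$ is prime to $N$. We show that the number $c$ of cusps of dimension $r$ is the generic dimension of an eigenspace.

\begin{pg}
Let $\Bbbk$ be any field. For $\lambda\in\Bbbk^\Delta$, let $\cA_\lambda$ be the space of all functions $f:V\to\Bbbk$ with $\Phi_\alpha(f)=\lambda_\alpha f$ for all $\alpha$. No growth condition is imposed. The vector space $C$ with basis $V$ is a module over the polynomial ring $\cH=\Bbbk[\Phi_\alpha]_{\alpha\in\Delta}$, and $\cA_\lambda$ is dual to its fibre at $\lambda$.

Give $\Phi_\alpha$ the degree $\pair\rho{d\xi_\alpha}$ and a vertex $v$ the degree $\pair\rho{\delta(v)}$. Let $\cH_{\leq s}$ and $C_{\leq s}$ be the resulting filtrations. Let $V_0$ be the finite set of vertices with $\delta_\alpha\leq d_\alpha$ for all $\alpha$.
\end{pg}

\begin{lemma}\label{generation}
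There is a constant $s_0$ such that $C_{\leq s}\subset\sum_{v\in V_0}\cH_{\leq s}\cdot v\subset C_{\leq s+s_0}$ for all $s$.
\end{lemma}

\begin{proof}
The second inclusion follows from Lemma \ref{lipschitz}. For the first, let $w$ be a vertex with $\delta_\alpha(w)>d_\alpha$. By induction on the degree, it suffices to find a vertex $v$ with $\delta(v)=\delta(w)-d\xi_\alpha$ such that $\Phi_\alpha\cdot v-w$ is a sum of vertices of smaller degree than $w$.

Put $P=P_\alpha$. Represent $w$ by a reduced element $g'=bk$ with $b\in P_\AA$, $k\in K$ and $k_x=1$. Then $g=g'a_\alpha^{-1}=ba_\alpha^{-1}k$ is reduced of type $\delta(w)-d\xi_\alpha$. Put $v=[g]$. The terms of $\Phi_\alpha\cdot v$ are the $[gh]$ with $h\in K_xa_\alpha K_x/K_x$, and $\delta(gh)\leq\delta(w)$ by Lemma \ref{lipschitz}. We must show that equality forces $h\in a_\alpha K_x$.

Suppose that $\delta(gh)=\delta(w)$, and choose $\eta\in G_F$ such that $\eta gh$ is reduced. Then
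$$ \pair{\omega_\alpha}{H(\eta gh)}\ =\ \pair{\omega_\alpha}{\delta(g)+d\xi_\alpha}. $$
By (H2), we get $\pair{\omega_\alpha}{H(\eta g)}\geq\pair{\omega_\alpha}{\delta(g)}$, so $\eta\in P_F$ by Lemma \ref{compare}~(2). The function $\pair{\omega_\alpha}{H(\,\cdot\,)}$ is additive under left multiplication by $P_\AA$ and vanishes on $P_F$. Hence $\pair{\omega_\alpha}{H(h)}=\pair{\omega_\alpha}{d\xi_\alpha}$. Since $\omega_\alpha$ is a positive multiple of $(\xi_\alpha,\,\cdot\,)$, it takes this value on the convex hull of $Wd\xi_\alpha$ only at $d\xi_\alpha$. Now (H2) gives $h\in a_\alpha K_x$.
\end{proof}

\begin{thm}\label{generic}
The $\cH$-module $C$ is generated by $V_0$ and has rank $c$. Consequently
$$ c\ \leq\ \dim\cA_\lambda\ \leq\ \#V_0 $$
for every $\lambda$, and $\dim\cA_\lambda=c$ outside the zero set of a non-zero polynomial.
\end{thm}

\begin{proof}
Lemma \ref{generation} shows that $V_0$ generates $C$. The rank of $C$ is the limit of $\dim\bigl(\sum_{v\in V_0}\cH_{\leq s}\cdot v\bigr)/\dim\cH_{\leq s}$ as $s\to\infty$. By the same lemma, it is the limit of $\dim C_{\leq s}/\dim\cH_{\leq s}$.

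The translation $t_\alpha$ raises the degree of a vertex by the degree of $\Phi_\alpha$. So each cusp of dimension $r$ contributes $1$ to this limit, and every other $\cC(v)$ contributes $0$. By Theorem \ref{structure}, the rank is $c$. The remaining claims follow from semicontinuity of the fibre dimension.
\end{proof}

\begin{cor}
Let $G=\PGL_2$ and $\Bbbk=\CC$. For every $K'$ as above and every $\lambda\in\CC$,
$$ \dim\cA_\lambda\ =\ c+\dim\{\text{cusp forms in }\cA_\lambda\}. $$
\end{cor}

\begin{proof}
Since $\cH$ is a principal ideal domain, $C\simeq\cH^c\oplus C_{\rm tor}$. The invariant measure identifies $C$ with the space of finitely supported functions, on which $\Phi_\alpha$ is self-adjoint. So $C_{\rm tor}$ is spanned by the finitely supported eigenfunctions.

Cusp forms have finite support. Conversely, the constant term $f_B$ of a finitely supported eigenfunction vanishes where $\pair\alpha H$ is large, and it satisfies $f_B(a_\alpha g)+q_xf_B(a_\alpha^{-1}g)=\lambda f_B(g)$. Thus $f_B=0$.
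\end{proof}

\section{Application to automorphic forms for $\PGL_n$}\label{s_aut}

\noindent
From now on $G=\PGL_n$, $N=0$ and $\Bbbk=\CC$. Then $\cH$ is the spherical Hecke algebra at $x$, and its characters correspond to semisimple conjugacy classes $\sigma$ in $\SL_n(\CC)$. We write $\cA(\sigma)$ for the eigenspace and determine its dimension. Chow groups are taken with complex coefficients.

\begin{pg}\label{rankin}
Let $\Sigma$ be the set of everywhere unramified cuspidal automorphic representations $\pi$ of the groups $\GL_{n_\pi}(\AA)$ with $n_\pi\geq1$, unitary or not. Put $\pi[y]=\pi\otimes|\det|^y$ and $\pi^+=\pi[1]$. Twisting makes the elements of $\Sigma$ of a given rank into a finite union of curves $\CC^\times$. The \emph{weight} $\wt\pi$ is the real number for which $\pi[-\wt\pi]$ is unitary. Let $\sigma_x(\pi)$ be the Satake parameter at $x$.

We use the following facts about the rational function $L(s,\pi\times\pi'^\vee)$ of $q^{-s}$ (\cite[Th\'eor\`eme VI.10 and Appendice B]{Laf}). Its poles are simple and lie at the $s$ with $\pi'=\pi[s]$ or $\pi'=\pi[s-1]$. Its zeros have real part $\frac12+\wt\pi'-\wt\pi$. It satisfies
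$$ L(s,\pi\times\pi'^\vee)\ =\ \varepsilon\,q^{n_\pi n_{\pi'}(g_X-1)(1-2s)}\,L(1-s,\pi'\times\pi^\vee) $$
with a non-zero constant $\varepsilon$, which is $1$ if $\pi=\pi'$.

Put $z(\pi,\pi')=\max\{0,\ord_{s=1}L(s,\pi\times\pi'^\vee)\}$. It follows that
$$ z(\pi,\pi')=z(\pi',\pi^+),\qquad\text{and}\qquad z(\pi,\pi')=0\quad\text{unless}\quad\wt\pi'=\wt\pi+\tfrac12. $$
\end{pg}

\begin{df}
A \emph{cuspidal support} is a formal sum $\chi=\sum m_\pi\pi$ with $m_\pi\in\NN$ and $\sum m_\pi n_\pi=n$. Put $E_\pi=\CC^{m_\pi}$ and $\Gamma_\chi=\prod\GL(E_\pi)$. Let $\cR_\chi$ be the variety of all families of linear maps
$$ v^j_{\pi'\pi}:E_\pi\to E_{\pi'}\qquad\bigl(\pi,\pi'\in\Sigma,\ \ 1\leq j\leq z(\pi,\pi')\bigr) $$
that satisfy
$$ \sum_{\pi',j}v^j_{\pi^+\pi'}\,v^j_{\pi'\pi}\ =\ 0\qquad\text{for all }\pi\in\Sigma. $$
The \emph{parameter} of $\chi$ is the operator $\bigoplus1\otimes\sigma_x(\pi)$ on $\bigoplus E_\pi\otimes\CC^{n_\pi}\simeq\CC^n$. Its \emph{central character} is the product of those of its terms.

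Let $\fX(\sigma)$ be the finite set of cuspidal supports with parameter $\sigma$ and trivial central character. For these, $\Gamma_\chi$ is a subgroup of the centralizer $Z_\sigma$ of $\sigma$ in $\GL_n(\CC)$, and we define
$$ Y_\sigma\ =\ \coprod_{\chi\in\fX(\sigma)}Z_\sigma\times^{\Gamma_\chi}\cR_\chi. $$
\end{df}

\begin{pg}
We also attach algebraic data to $\chi$. Write $\chi=\pi_1+\dots+\pi_k$. Let $W_\chi\subset S_k$ be the stabilizer of $(\pi_1,\dotsc,\pi_k)$, and put $R=\CC[y_1,\dotsc,y_k]^{W_\chi}$. Define
$$ a(\pi,\pi')\ =\ \begin{cases}-1&\text{if }\pi=\pi',\\ 1&\text{if }\pi=\pi'^+,\\ z(\pi,\pi')&\text{otherwise.}\end{cases} $$
Let $I_\chi$ be the ideal of $R$ spanned by the polynomials
\begin{equation}\label{eq_generators}
\sum_{w\in W_\chi}w\Bigl(f\cdot\prod_{i\prec j}(y_i-y_j)^{a(\pi_i,\pi_j)}\Bigr),
\end{equation}
where $f\in\CC[y_1,\dotsc,y_k]$ and $\prec$ runs through the total orders on $\{1,\dotsc,k\}$. Let $n_{i,\zeta}$ be the multiplicity of $\zeta$ as an eigenvalue of $\sigma_x(\pi_i)$. Let $\fn_\chi\subset R$ be the ideal generated by the sums $\sum_in_{i,\zeta}\,y_i^b$ with $\zeta\in\CC^\times$ and $b\geq1$.
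\end{pg}

\begin{thm}\label{exact}
For every curve $X$, every place $x$, every $n\geq2$ and every $\sigma$,
$$ \dim\cA(\sigma)\ =\ \sum_{\chi\in\fX(\sigma)}\dim I_\chi/\fn_\chi I_\chi\ =\ \dim\CH_*(Y_\sigma). $$
\end{thm}

We prove the first equality in this section and the second in the next.

\begin{pg}\label{shuffle}
We pass to $\GL_n$. Let $\tilde C$ be the space of finitely supported functions on the set $\Bun_nX$ of rank $n$ bundles. Integration identifies its dual with the space of all functions. Let $\tilde\cH$ be the spherical Hecke algebra of $\GL_n(F_x)$, acting on $\tilde C$ by transposition. Let $\Sigma^{(k)}$ be the affine variety of $k$-tuples in $\Sigma$ of total rank $n$, and put
$$ c(\pi,\pi')\ =\ q^{n_\pi n_{\pi'}(1-g_X)}\,\frac{L(0,\pi\times\pi'^\vee)}{L(1,\pi\times\pi'^\vee)}. $$
This rational function satisfies $c(\pi,\pi')c(\pi',\pi)=1$.

We use the theory of pseudo-Eisenstein series \cite[Chapter II]{MW} in the form of \cite[Thm.\ 3.10]{KSV}. It says that integration against the Eisenstein series of the tuples $(\pi_1,\dotsc,\pi_k)$, formed with Whittaker normalized cusp forms, is an isomorphism $\tilde C\simeq\bigoplus_kC^{(k)}$. Here $C^{(k)}$ is the space of rational functions on $\Sigma^{(k)}$ of the form
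\begin{equation}\label{eq_shuffle}
\sum_\prec\ \varphi(\pi_\prec)\prod_{i<j,\ j\prec i}c(\pi_i,\pi_j),
\end{equation}
where $\varphi$ is regular on $\Sigma^{(k)}$ and $\pi_\prec$ is the tuple rearranged in the order $\prec$.

Since Eisenstein series are eigenfunctions, an unramified Hecke operator acts on $C^{(k)}$ as multiplication by its eigenvalue. In particular, $\tilde\cH$ acts through the finite morphism $\Sigma^{(k)}/S_k\to\Spec\tilde\cH$ that sends a cuspidal support to its parameter. The space $C^{(k)}$ is a finitely generated module over the coordinate ring of $\Sigma^{(k)}/S_k$. Let $\hat C_\chi$ be its completion at $\chi$. With the coordinates $\pi_i[y_i]$, the completed local ring at $\chi$ is the completion $\hat R$ of $R$ at the origin.
\end{pg}

\begin{lemma}\label{local}
As $\hat R$-modules, $\hat C_\chi\simeq I_\chi\hat R$.
\end{lemma}

\begin{proof}
We first find Laurent series $\kappa_{\pi\pi'}(y)$ of order $a(\pi,\pi')$ with
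$$ c(\pi[y],\pi')\ =\ \kappa_{\pi'\pi}(-y)\,/\,\kappa_{\pi\pi'}(y). $$
If $\pi\neq\pi'$, then the left hand side has order $a(\pi',\pi)-a(\pi,\pi')$ by paragraph \ref{rankin}. So we can take one of the two series to be a power of $y$ and solve for the other. The equation for the pair $(\pi',\pi)$ then follows. If $\pi=\pi'$, put $\gamma(y)=-c(\pi[y],\pi)$. The functional equation and the simple pole at $s=1$ give $\gamma(0)=1$, and we have $\gamma(y)\gamma(-y)=1$. So $\kappa_{\pi\pi}(y)=y^{-1}\gamma(y)^{-1/2}$ is a solution.

Put $\kappa_\prec=\prod_{i\prec j}\kappa_{\pi_i\pi_j}(y_i-y_j)$. Near $(\pi_1,\dotsc,\pi_k)$, the product in \eqref{eq_shuffle} equals $\kappa_\prec/\kappa_<$.

Completion is exact. Hence $\hat C_\chi$ consists of the expressions \eqref{eq_shuffle} in which $\varphi$ is an arbitrary family of power series, one at each rearrangement of $(\pi_1,\dotsc,\pi_k)$. A permutation of the arguments multiplies \eqref{eq_shuffle} by a product of factors $c$. So such an expression is determined by its expansion at $(\pi_1,\dotsc,\pi_k)$. There, the series $f$ placed at one rearrangement contributes to the terms of one $W_\chi$-orbit of orders, and these terms add up to $\kappa_<^{-1}\sum_{w\in W_\chi}w(f\kappa_\prec)$. Multiplying by $\kappa_<$ and absorbing the unit part of $\kappa_\prec$ into $f$, we obtain \eqref{eq_generators}.
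\end{proof}

\begin{proof}[Proof of the first equality of Theorem \ref{exact}]
Let $\fm\subset\tilde\cH$ be the maximal ideal of $\sigma$. The $\sigma$-eigenspace on $\Bun_nX$ is dual to $\tilde C/\fm\tilde C=\bigoplus_\chi\hat C_\chi/\fm\hat C_\chi$, where $\chi$ runs through all cuspidal supports with parameter $\sigma$. Since $\det\sigma=1$, the finite group $\Pic X/\langle x\rangle$ acts on this space. On the summand of $\chi$, it acts semisimply and through the local ring $\hat R$, hence by the central character of $\chi$. So $\cA(\sigma)$ is dual to the sum over $\fX(\sigma)$.

The parameter of $\pi_i[y_i]$ is $q_x^{-y_i}\sigma_x(\pi_i)$. Near $\sigma$, the eigenvalues of a parameter fall into clusters, one for each eigenvalue $\zeta$ of $\sigma$. After completion, $\fm$ is generated by the power sums of the numbers $\log(\zeta'/\zeta)$, where $\zeta'$ runs through the cluster of $\zeta$. Hence $\fm\hat R=\fn_\chi\hat R$. The ideal $\fn_\chi$ is homogeneous of finite colength, so Lemma \ref{local} gives $\hat C_\chi/\fm\hat C_\chi\simeq I_\chi/\fn_\chi I_\chi$.
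\end{proof}

\section{Geometric interpretation of the ideals $I_\chi$}\label{s_geo}

\noindent
Fix $\chi$ and write $\Gamma=\Gamma_\chi$. We use equivariant Chow groups \cite{EG}, and identify $R$ with $\CH^*_\Gamma(\mathrm{pt})$ by taking the $y_i$ as the Chern roots of the $E_\pi$. Let $\bV$ be the vector space of all families $(v^j_{\pi'\pi})$, without relations. This section proves the following statement and deduces the rest of Theorem \ref{exact}.

\begin{prop}\label{chow}
The push-forward $\CH^\Gamma_*(\cR_\chi)\to\CH^\Gamma_*(\bV)=R$ is injective with image $I_\chi$.
\end{prop}

\begin{pg}
Let $\bN$ be the space of families $u=(u_\pi:E_{\pi^+}\to E_\pi)$. Call $\pi$ \emph{even} or \emph{odd} according to the parity of $\lfloor2\wt\pi\rfloor$. The maps $v^j_{\pi'\pi}$ change the parity. Write $\bV=\bV_0\oplus\bV_1$, where $\bV_0$ consists of the maps with even source. Consider the invariant cubic function on $\bN\oplus\bV$ given by
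\begin{align*}
\Theta(u,v)\ &=\ \sum_\pi(-1)^{\lfloor2\wt\pi\rfloor}\tr\Bigl(u_\pi\sum_{\pi',j}v^j_{\pi^+\pi'}v^j_{\pi'\pi}\Bigr)\\
&=\ \sum_{\pi\text{ even}}\ \sum_{\pi',j}\tr\Bigl(v^j_{\pi^+\pi'}\bigl(v^j_{\pi'\pi}u_\pi-u_{\pi'}v^j_{\pi'^+\pi^+}\bigr)\Bigr).
\end{align*}
Let $\cR'\subset\bN\oplus\bV_0$ be the locus where all the commutators in the second line vanish.
\end{pg}

\begin{lemma}\label{reduction}
The push-forwards from $\CH^\Gamma_*(\cR_\chi)$ and from $\CH^\Gamma_*(\cR')$ to $R$ have isomorphic kernels and the same image. This image contains $I_\chi$.
\end{lemma}

\begin{proof}
Put $D=\Theta^{-1}(1)$. The two formulas for $\Theta$ show that $D$ is an equivariant affine bundle over $\bV-\cR_\chi$, and also over $(\bN\oplus\bV_0)-\cR'$. We apply homotopy invariance and the localization sequence for equivariant higher Chow groups \cite[Section 2.7]{EG}. For $Z=\cR_\chi$ and for $Z=\cR'$, they give an exact sequence
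$$ \CH^*_\Gamma(\mathrm{pt},1)\to\CH^*_\Gamma(D,1)\to\CH^\Gamma_*(Z)\to R\to\CH^*_\Gamma(D). $$
The outer maps do not depend on $Z$, which proves the first claim.

Choose a basis $e_1,\dotsc,e_k$ of $\bigoplus E_\pi$ with $e_i\in E_{\pi_i}$. If $\pi_i\neq\pi_j$, then $\bN\oplus\bV$ has exactly $a(\pi_i,\pi_j)$ matrix entries from $e_i$ to $e_j$. Given an order $\prec$, let $L_\prec\subset\bN\oplus\bV$ consist of the families that map each basis vector into the span of strictly earlier ones. It is stable under the Borel subgroup $B_\prec$ of $\Gamma$ defined by $\prec$, and $\Theta$ vanishes on it.

By the push-forward formula for flag varieties, the proper map $\Gamma\times^{B_\prec}L_\prec\to\bN\oplus\bV$ sends the class $f$ to the element \eqref{eq_generators}, up to sign. The image of this map misses $D$. So $I_\chi$ lies in the kernel of $R\to\CH^*_\Gamma(D)$.
\end{proof}

\begin{pg}\label{jordan}
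The group $\Gamma$ has finitely many orbits on $\bN$. Fix an orbit $O$ and a point $u\in O$. Decompose $\bigoplus E_\pi$ into graded Jordan blocks for $u$, with a Jordan basis. A block $J$ is supported on a \emph{segment} $\{\pi,\pi[1],\dotsc,\pi[l-1]\}$ of the \emph{line} $\{\pi[i]\}_{i\in\ZZ}$. Let $c_J$ be the average weight of this segment.

The stabilizer $\Gamma_u$ is an extension of $\prod\GL_{m_{\mathfrak s}}$ by a unipotent group, where $m_{\mathfrak s}$ counts the blocks with segment $\mathfrak s$. So $R_O=\CH^*_\Gamma(O)$ is a polynomial ring. The part of $\cR'$ over $O$ is a vector bundle. Let $c_O$ be its codimension in $\bN\oplus\bV_0$.

Let $\Hom_t(J,J')$ be the space of linear maps between two blocks that raise weights by $t$. Let $\mathfrak{sl}_2$ act on each block with $u$ as raising operator. Then $\Hom_t(J,J')$ is the $\mathfrak{sl}_2$-weight space of weight $2(c_{J'}-c_J-t)$ in $\Hom(J,J')$. Hence the commutator with $u$, as a map $\Hom_t(J,J')\to\Hom_{t-1}(J,J')$, has the following properties.
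\begin{enumerate}
\item[(a)] For $t=0$, it is surjective if $c_{J'}\geq c_J$. It is injective if $c_{J'}<c_J$, or if $c_{J'}=c_J$ and the lengths differ.
\item[(b)] For $t=\frac12$, it is surjective if $c_{J'}\geq c_J$ and injective if $c_{J'}\leq c_J$.
\end{enumerate}
\end{pg}

\begin{lemma}\label{triangular}
There is a linear map $\Psi_O:R_O\to I_\chi$, homogeneous of degree $c_O$, with the following property. Its composition with the restriction $R=\CH^*_\Gamma(\bN)\to R_{O'}$ is zero if $O'\not\subset\overline O$, and injective if $O'=O$.
\end{lemma}

\begin{proof}
Order the distinct segments so that their average weights do not increase. Call a basis vector \emph{earlier} than another if its segment comes first, or if the segments agree and its weight is smaller. This preorder defines a parabolic subgroup $\Pi$ of $\Gamma$. Let $\bN_O\subset\bN$ and $\bV_O\subset\bV$ consist of the families that map each basis vector into the span of earlier ones. They are $\Pi$-stable, and $u\in\bN_O$. Tied basis vectors lie in the same $E_\pi$, so $\bN_O\oplus\bV_O=L_\prec$ for every total order $\prec$ that refines the preorder.

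\emph{Step 1: the proper map $\Gamma\times^\Pi\bN_O\to\bN$ has image $\overline O$ and is an isomorphism over $O$.} The spaces $\Lie\Gamma$ and $\bN$ are the sums of the $\Hom_0(J,J')$ and of the $\Hom_{-1}(J,J')$, over the pairs of blocks on a common line. The subspaces $\Lie\Pi$ and $\bN_O$ are the sums over those pairs for which the segment of $J'$ is not later than that of $J$. By (a), we have $[\Lie\Pi,u]=\bN_O$ and $\Gamma_u\subset\Pi$. So $\Gamma\times^\Pi\bN_O$ has a dense orbit that maps isomorphically onto $O$. Its other orbits have smaller dimension and cannot map to $O$.

\emph{Step 2: $c_O=\operatorname{codim}O+\dim\bV/\bV_O$.} We must show that the commutator with $u$, as a map $\bV_0\to\bV_1^*$, has rank $\dim\bV/\bV_O$. This map is a direct sum over the pairs of an even block $J$ and an odd block $J'$. The summand $\bV_0(J,J')\to\bV_1(J',J)^*$ of such a pair is a sum of copies of the map in (b). If $J'$ is later than $J$, its rank is $\dim\bV_0(J,J')$. If $J$ is later than $J'$, its rank is $\dim\bV_1(J',J)$. In both cases, this is the contribution of the pair to $\bV/\bV_O$.

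\emph{Step 3: the map $\Psi_O$.} Each factor $\GL_{m_{\mathfrak s}}$ of $\Gamma_u$ is embedded diagonally in a product of factors $\GL_{m_{\mathfrak s}}$ of the Levi subgroup of $\Pi$, and different segments use different factors. So the restriction $\CH^*_\Pi(\mathrm{pt})\to R_O$ is surjective. Choose a graded linear section $f\mapsto\tilde f$. Let $\Psi_O(f)$ be the push-forward of $\tilde f$ along
$$ \Gamma\times^\Pi(\bN_O\oplus\bV_O)\ \longrightarrow\ \bN\oplus\bV. $$
By Step 2, $\Psi_O$ has degree $c_O$. Its image lies in $I_\chi$, because push-forward along the flag bundle $\Gamma\times^{B_\prec}L_\prec\to\Gamma\times^\Pi L_\prec$ is surjective.

As a class on $\bN$, the element $\Psi_O(f)$ is the push-forward of $\tilde f\cdot c_{\rm top}(\bV/\bV_O)$ from $\Gamma\times^\Pi\bN_O$. By Step 1, it vanishes off $\overline O$, and its restriction to $O$ is
$$ f\cdot c_{\rm top}(\bV/\bV_O)\cdot c_{\rm top}(\bN/T_uO)\ \in\ R_O. $$
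The maximal torus of $\Gamma_u$ scales the Jordan blocks independently, so it fixes only maps from a block to itself. There are no such maps in $\bV$, and those in $\bN$ lie in $T_uO$ by (a). Hence both Chern classes are non-zero in the domain $R_O$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chow}]
The sum of the maps $\Psi_O$ is injective on $\bigoplus R_O$: given a relation, restrict it to an orbit of maximal dimension that occurs in it. On the other hand, stratify $\cR'$ by the vector bundles over the orbits, and grade $\CH^\Gamma_*(\cR')$ by codimension in $\bN\oplus\bV_0$. Let $I'$ be its image in $R$. In each degree $i$, Lemma \ref{reduction} and the localization sequence give
$$ \sum_O\dim R_O^{i-c_O}\ \leq\ \dim I_\chi^i\ \leq\ \dim I'^{\,i}\ \leq\ \dim\CH^\Gamma_*(\cR')^i\ \leq\ \sum_O\dim R_O^{i-c_O}. $$
So equality holds throughout, and $\CH^\Gamma_*(\cR')\to R$ is injective with image $I_\chi$. Lemma \ref{reduction} transfers this to $\cR_\chi$.
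\end{proof}

\begin{proof}[Proof of the second equality of Theorem \ref{exact}]
For a connected reductive group $Z$ acting on a variety $Y$, the group $\CH_*(Y)$ is the quotient of $\CH_*^Z(Y)$ by the action of the positive degree part of $\CH^*_Z(\mathrm{pt})$ (\cite[Cor.\ 6.7]{Bri}). Take $Z=Z_\sigma$ and $Y=Z_\sigma\times^\Gamma\cR_\chi$. Then $\CH^Z_*(Y)=\CH_*^\Gamma(\cR_\chi)\simeq I_\chi$ by Proposition \ref{chow}.

The group $Z_\sigma$ is the product of the general linear groups of the eigenspaces of $\sigma$. As a representation of $\Gamma$, the $\zeta$-eigenspace has the Chern root $y_i$ with multiplicity $n_{i,\zeta}$. So the positive degree part of $\CH^*_Z(\mathrm{pt})$ generates $\fn_\chi$ in $R$, and $\CH_*(Y)\simeq I_\chi/\fn_\chi I_\chi$.
\end{proof}

\appendix
\section{Examples}\label{s_ex}

\noindent
We evaluate the formula of Theorem \ref{exact} in two cases.

\begin{pg}\label{characters}
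If $\cR_\chi=\bV$, then $I_\chi=R$ by Proposition \ref{chow}. This is the case unless $\chi$ contains a triple $\pi,\pi',\pi^+$ with $L(1,\pi\times\pi'^\vee)=0$.

Suppose that $\chi$ consists of characters, and write $\sigma=\diag(\sigma_1,\dotsc,\sigma_n)$. Then $\dim R/\fn_\chi$ is the index of $W_\chi$ in the Weyl group of $Z_\sigma$. This is the number of arrangements $(\psi_1,\dotsc,\psi_n)$ of $\chi$ with $\psi_i(\varpi_x)=\sigma_i$. There are $h_Xd$ unramified idele class characters with a given value at $\varpi_x$. So these dimensions add up to $(h_Xd)^{n-1}$ over all such $\chi\in\fX(\sigma)$, which is the number $c$ of Theorem \ref{structure}.
\end{pg}

\begin{eg}[The projective line]
If $X=\mathbb P^1$, then $\Sigma$ consists of characters and the zeta function has no zeros. Hence
$$ \dim\cA(\sigma)\ =\ d^{\,n-1} $$
for all $n$, all $\sigma$ and all places $x$ of degree $d$. For $n\leq3$, compare \cite{AB} and \cite{AP}.
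\end{eg}

\begin{eg}[The group $\PGL_3$]
Let $X$ be arbitrary and $n=3$. We count three kinds of objects.
\begin{itemize}
\item $N_3(\sigma)$ is the number of $\pi\in\Sigma$ of rank $3$ with trivial central character and parameter $\sigma$.
\item $N_2(\sigma)$ is the number of $\pi\in\Sigma$ of rank $2$ such that $\sigma_x(\pi)\oplus\det\sigma_x(\pi)^{-1}$ is conjugate to $\sigma$.
\item $N_1(\sigma)$ is the number of unramified idele class characters $\psi$ with $L(\frac12,\psi^3)=0$ such that $\sigma$ has the eigenvalues $q_x^{1/2}\psi(\varpi_x)$, $\psi(\varpi_x)^{-2}$ and $q_x^{-1/2}\psi(\varpi_x)$.
\end{itemize}
Put $\epsilon=2$ if $\sigma$ is scalar, and $\epsilon=1$ otherwise. Then
$$ \dim\cA(\sigma)\ =\ (h_Xd)^2+N_3(\sigma)+\epsilon\,N_2(\sigma)+N_1(\sigma). $$

Indeed, a cuspidal support with one term contributes $1$. For two terms, $I_\chi=R=\CC[y_1,y_2]$. The ideal $\fn_\chi$ is then maximal, except that it equals $(2y_1+y_2,\,y_1^2)$ if $\sigma$ is scalar. For three terms, $I_\chi\neq R$ only if $\chi=\psi[-\frac12]+\psi^{-2}+\psi[\frac12]$ and $L(s,\psi^3)$ has a zero of some order $z\geq1$ at $s=\frac12$. In this case $\psi$ is unitary, so $\sigma$ has distinct eigenvalues and $\fn_\chi$ is maximal. Moreover
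$$ I_\chi\ =\ \bigl(y_1-y_3,\ (y_1-y_2)^z\bigr), $$
so $\chi$ contributes $2$ instead of the $1$ counted in paragraph \ref{characters}.

Since $\fn_\chi$ is maximal, both of these eigenforms are eigenforms of all unramified Hecke operators, with the same eigenvalues. Such $\chi$ exist whenever $g_X\geq1$: take $\psi=|\cdot|^{it/3}$, where $\frac12+it$ is a zero of the zeta function of $X$.
\end{eg}

\begin{thebibliography}{99}
\bibitem{Alv} R. Alvarenga, \emph{On graphs of Hecke operators}, arXiv:1709.09243.
\bibitem{AB} R. Alvarenga and N. Bonnel, \emph{Hecke eigenspaces for the projective line}, arXiv:2308.08720.
\bibitem{AP} R. Alvarenga and V. Pereira J\'unior, \emph{On unramified automorphic forms over the projective line}, arXiv:2301.11369.
\bibitem{ABS} L. Arenas-Carmona, C. Bravo and I. Saavedra, \emph{A quotient of the Bruhat--Tits building classifying maximal matrix orders over curves}, arXiv:2610.15147.
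\bibitem{Beh} K. Behrend, \emph{Semi-stability of reductive group schemes over curves}, Math. Ann. 301 (1995).
\bibitem{BL} C. Bravo and B. Loisel, \emph{Arithmetic subgroups of Chevalley group schemes over function fields I}, arXiv:2207.06546.
\bibitem{Bri} M. Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups 2 (1997).
\bibitem{BT} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES 41 (1972).
\bibitem{Dav} B. Davison, \emph{The critical CoHA of a quiver with potential}, Q. J. Math. 68 (2017).
\bibitem{DG} V. Drinfeld and D. Gaitsgory, \emph{Compact generation of the category of D-modules on the stack of $G$-bundles on a curve}, Camb. J. Math. 3 (2015).
\bibitem{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).
\bibitem{Har} G. Harder, \emph{Minkowskische Reduktionstheorie \"uber Funktionenk\"orpern}, Invent. Math. 7 (1969).
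\bibitem{KSV} M. Kapranov, O. Schiffmann and E. Vasserot, \emph{The Hall algebra of a curve}, Selecta Math. 23 (2017); arXiv:1201.6185.
\bibitem{KZ1} R. Kashyap and V. Zveryk, \emph{Eigenforms and graphs of Hecke operators with wild ramification}, arXiv:2603.15931.
\bibitem{KZ2} R. Kashyap and V. Zveryk, \emph{Graphs of Hecke operators in mixed ramification}, arXiv:2605.13824.
\bibitem{KO} D. Kazhdan and A. Okounkov, \emph{On the unramified Eisenstein spectrum}, arXiv:2203.03486.
\bibitem{Kem} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).
\bibitem{Laf} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002).
\bibitem{Lor} O. Lorscheid, \emph{Graphs of Hecke operators}, Algebra Number Theory 7 (2013); arXiv:1012.3513.
\bibitem{McN} G. McNinch, \emph{Nilpotent orbits over ground fields of good characteristic}, Math. Ann. 329 (2004).
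\bibitem{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge University Press, 1995.
\bibitem{Neg} A. Negu\c t, \emph{Shuffle algebras for quivers and wheel conditions}, arXiv:2108.08779.
\bibitem{NSS} A. Negu\c t, F. Sala and O. Schiffmann, \emph{Shuffle algebras for quivers as quantum groups}, arXiv:2111.00249.
\bibitem{Pra} G. Prasad, \emph{Strong approximation for semi-simple groups over function fields}, Ann. of Math. 105 (1977).
\bibitem{RR} S. Ramanan and A. Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. 36 (1984).
\bibitem{Sch} S. Schieder, \emph{The Harder--Narasimhan stratification of the moduli stack of $G$-bundles via Drinfeld's compactifications}, arXiv:1212.6814.
\bibitem{SV} O. Schiffmann and E. Vasserot, \emph{Hall algebras of curves, commuting varieties and Langlands duality}, arXiv:1009.0678.
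\bibitem{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.
\bibitem{SS} T. A. Springer and R. Steinberg, \emph{Conjugacy classes}, in Lecture Notes in Math. 131, Springer, 1970.
\bibitem{Xue} C. Xue, \emph{Finiteness of cohomology groups of stacks of shtukas as modules over Hecke algebras, and applications}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020).
\end{thebibliography}

\end{document}
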